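\documentclass[12pt]{article}
\usepackage[square,comma,numbers]{natbib}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{url}
\usepackage[shortlabels]{enumitem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Sch}{Sch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Domatic partitions from a random Lipschitz function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a subset of a finite-dimensional compact Polish group. Hou proved that three conditions are equivalent: the Schreier graph of $S$ has a domatic $\aleph_0$-partition with open parts, it has one with Baire measurable parts, and $S$ has uncountable closure. We give a short proof, in which the dimension-theoretic construction of the original argument is replaced by the sign of a random Lipschitz function. The proof also applies to all compact abelian Polish groups, which answers Hou's question about $(\R/\Z)^\omega$. For arbitrary compact Polish groups the equivalence fails.
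\end{abstract}

\section{Introduction}

The subject of this note is a theorem of Hou \citep{hou} on domatic partitions of compact groups.

Let $\Gamma$ be a Polish group and let $S\subseteq\Gamma$. The \emph{Schreier graph} $\Sch(\Gamma,S,\Gamma)$ has an edge from $\gamma$ to $s\gamma$ for all $\gamma\in\Gamma$ and $s\in S$, so its out-neighborhoods are the right translates $S\gamma$. A set $D\subseteq\Gamma$ \emph{dominates} $S$ if it meets all of these translates. A \emph{domatic $\kappa$-partition} of the graph consists of $\kappa$ pairwise disjoint sets, each dominating $S$. The sets are not required to cover $\Gamma$.

One of the first applications of the local lemma of Erd\H{o}s and Lov\'asz \citep{el} was that $\Sch(\R,S,\R)$ has a domatic $k$-partition whenever $k$ is finite and $|S|$ is large enough in terms of $k$; see \citep[Theorem 5.2.2]{as}. That partition comes from a compactness argument, which gives no regularity. The main theorem of \citep{hou} determines when there are infinitely many parts with good topological properties. We reprove it in Section \ref{sec:proof}.

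\begin{theorem}[Hou; Corollary \ref{cor:main}]\label{thm:main}
For a compact Polish group $\Gamma$ of finite covering dimension and any $S\subseteq\Gamma$, the following are equivalent:
\begin{enumerate}[(1)]
\item $\Sch(\Gamma,S,\Gamma)$ has a domatic $\aleph_0$-partition whose parts are open.
\item $\Sch(\Gamma,S,\Gamma)$ has a domatic $\aleph_0$-partition whose parts are Baire measurable.
\item The closure $\overline S$ is uncountable.
\end{enumerate}
\end{theorem}

The hard implication is from (3) to (1). Hou's proof, the only earlier one we know, uses an induction on dimension to build disjoint open cells whose boundaries are in general position under translation \citep[\S2.3]{hou}. It then colors an auxiliary open cover by the local lemma, with enough slack to make up for the points lost on the boundaries \citep[\S2.4]{hou}. We use no cells. Our main lemma produces a function instead.

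\begin{lemma}[Theorem \ref{thm:random}]\label{lem:intro}
Let $L$ be a compact group of unitary matrices, of dimension at most $d$. Let $F_0,\ldots,F_{n-1}\subseteq L$ each have $N$ elements, where $N\ge C(1+d^2+\log n)$ for a suitable absolute constant $C$. Then some continuous $h:L\to\R$ takes both signs on every right translate of every $F_i$.
\end{lemma}

The function $h$ is a sum of bump functions with random signs. The sets $\{h>0\}$ and $\{h<0\}$ are automatically open and disjoint, and nothing has to be proved about their boundaries. All we need from dimension theory is that a $k$-cube does not embed in a compact metrizable space of dimension less than $k$.

The bound on $N$ is quadratic in $d$, whereas the one given by \citep[Lemmas 2.6 and 2.11]{hou} is doubly exponential. We can therefore let $d$ grow with $N$, and this gives a positive answer to \citep[Question 2.20]{hou}.

\begin{theorem}[Corollary \ref{cor:abelian}]\label{thm:abelian}
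Conditions (1)--(3) are equivalent in every compact abelian Polish group, and in particular in $(\R/\Z)^\omega$.
\end{theorem}

Some hypothesis on the group is necessary.

\begin{theorem}[Theorem \ref{thm:example}]\label{thm:counter}
There is a compact Polish group in which (3) does not imply (1).
\end{theorem}

These two results are proved in Section \ref{sec:infinite}, and are not used for Theorem \ref{thm:main}.

We keep Hou's outline: pass to Lie quotients, obtain two parts from the local lemma, and split repeatedly. Theorem \ref{thm:countable}, the lifting argument in Lemma \ref{lem:lie}, and Theorem \ref{thm:split} are condensed forms of arguments in \citep[\S\S2.1, 2.2, 2.5]{hou}, and we prove them in full. Controlling a random Lipschitz function by applying the local lemma on a fine net is a technique from metric embeddings; see Abraham--Bartal--Neiman \citep{abn} and Naor--Neiman \citep{nn}. The obstruction behind Theorem \ref{thm:counter} is due to Dranishnikov \citep{dran}.

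\subsection{Notation and standard facts}

We write $\omega=\{0,1,2,\ldots\}$, and $\Un(m)$ for the group of unitary $m\times m$ matrices. A real function \emph{takes both signs} on a set if it has a positive value and a negative value there. Balls $B(x,r)$ are open. A set is \emph{$\eps$-separated} if distinct points of it are at distance at least $\eps$, and an \emph{$\eps$-net} is a maximal $\eps$-separated set. In a compact metric space an $\eps$-net is finite, and the balls of radius $\eps$ around its points cover the space.

Besides the Baire category and Cantor--Bendixson theorems \citep{kechris}, Section \ref{sec:proof} uses the following textbook facts.
\begin{itemize}
\item The continuous finite-dimensional unitary representations of a compact group separate its points (Peter--Weyl). A closed subgroup of $\Un(m)$ is a Lie group and a smooth submanifold (Cartan). See \citep{hm}.
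\item The cube $[0,1]^k$ has covering dimension $k$, and covering dimension does not increase on passing to a closed subspace \citep[Chapter 7]{engelking}.
\item The local lemma \citep[Corollary 5.1.2]{as}. Consider finitely many events of probability at most $p$, each determined by a specified subset of a family of independent random variables. Suppose that each event shares variables with at most $\Delta$ of the events, counting itself. If $ep\Delta\le1$, then with positive probability none of the events occurs.
\end{itemize}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Section \ref{sec:countable} shows that (2) implies (3). For the implication from (3) to (1), we construct the random function on a matrix group in Section \ref{sec:random}, pull it back to $\Gamma$ in Section \ref{sec:lie}, and iterate in Section \ref{sec:split}.

\subsection{Countable closure is an obstruction}\label{sec:countable}

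\begin{theorem}\label{thm:countable}
If $\Gamma$ is a compact Polish group and $\overline S\subseteq\Gamma$ is countable, then $\Sch(\Gamma,S,\Gamma)$ has no Baire measurable domatic $\aleph_0$-partition.
\end{theorem}

\begin{proof}
Suppose that $\langle D_j:j<\omega\rangle$ is one. After enlarging $D_0$, we may assume that the parts cover $\Gamma$. Choose open sets $U_j$ such that $E=\bigcup_j(D_j\mathbin\triangle U_j)$ is meager. Then $(\overline S)^{-1}E$ is meager, so some $\gamma$ lies outside it. The compact set $K=\overline S\gamma$ misses $E$. Hence the sets $D_j\cap K=U_j\cap K$ partition $K$ into infinitely many nonempty relatively open sets, which is impossible.
\end{proof}

\subsection{A random Lipschitz function}\label{sec:random}

\begin{lemma}\label{lem:metric}
Let $L\le\Un(m)$ be a closed subgroup of dimension at most $d$, and let $F\subseteq L$ be finite. There is a compatible two-sided invariant metric $\rho$ on $L$ such that $F$ is $4$-separated and, for $0<\eps\le1$, every $\eps$-separated subset of a ball of radius $4$ has at most $(17/\eps)^d$ points.
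\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the Hilbert--Schmidt norm on matrices, and let $Q$ be the orthogonal projection onto the tangent space of $L$ at $1$. Since $L$ is a smooth submanifold, $\|Qx-Qy\|\ge\frac12\|x-y\|$ for all $x,y$ in some neighborhood of $1$ in $L$. Put $\rho(x,y)=\lambda\|x-y\|$, with $\lambda$ so large that $F$ is $4$-separated and $B(1,4)$ lies in this neighborhood. This metric is two-sided invariant, so it suffices to consider the ball $B(1,4)$. The map $\lambda Q$ sends an $\eps$-separated subset of it injectively to an $\eps/2$-separated subset of a Euclidean ball of radius $4$ and dimension at most $d$. Comparing volumes, such a set has at most $(1+16/\eps)^d\le(17/\eps)^d$ points.
\end{proof}

\begin{theorem}\label{thm:random}
Let $L\le\Un(m)$ be a closed subgroup of dimension at most $d$. Let $F_0,\ldots,F_{n-1}\subseteq L$ each have $N\ge1$ elements, where
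\begin{equation}\label{eq:N}
6n^3N^2\cdot34^{d^2+d}\le(4/3)^N.
\end{equation}
Then there is a continuous $h:L\to\R$ which takes both signs on $F_i\gamma$ for all $i<n$ and $\gamma\in L$.
\end{theorem}

\begin{proof}
Take $\rho$ from Lemma \ref{lem:metric} for $F=\bigcup_iF_i$, and put $M=17^d$. Fix a $1$-net $Z$ and a $\frac1{2M}$-net $Y$ in $L$. With independent uniform signs $\xi_z\in\{\pm1\}$, define
\[
h(x)=\sum_{z\in Z}\xi_z\max\{2-\rho(x,z),0\}.
\]
Each term is $1$-Lipschitz. At a point $x$, only the terms with $z\in B(x,2)$ are nonzero, and there are at most $M$ of them. So $h$ is $2M$-Lipschitz for every choice of signs.

For all $x\in L$ and $\sigma\in\{\pm1\}$ we have
\begin{equation}\label{eq:quarter}
\Prob[\sigma h(x)\ge1]\ge1/4.
\end{equation}
Indeed, choose $z\in Z$ with $\rho(x,z)<1$. With probability $1/2$, the term of $\sigma h(x)$ indexed by $z$ exceeds $1$. The sum of the other terms is independent of this one and symmetric, so it is nonnegative with probability at least $1/2$.

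For $y\in Y$, let $E_y$ be the event that there are $i<n$ and $\sigma\in\{\pm1\}$ with $\sigma h(sy)<1$ for all $s\in F_i$. The set $Fy$ is $4$-separated, so the balls $B(sy,2)$ for $s\in F$ are disjoint, and the values $h(sy)$ are independent. Thus \eqref{eq:quarter} gives
\[
\Prob[E_y]\le p:=2n(3/4)^N.
\]
The event $E_y$ is determined by the $\xi_z$ with $z\in\bigcup_{s\in F}B(sy,2)$. If $E_y$ and $E_{y'}$ share a variable, then $\rho(sy,ty')<4$ for some $s,t\in F$, that is, $y'\in B(t^{-1}sy,4)$. By Lemma \ref{lem:metric}, the number of such $y'\in Y$ is at most
\[
|F|^2(34M)^d\le\Delta:=n^2N^2\cdot34^{d^2+d}.
\]
By \eqref{eq:N} we have $ep\Delta\le1$, so we can fix signs for which no $E_y$ occurs.

Now let $\gamma\in L$, $i<n$ and $\sigma\in\{\pm1\}$. Choose $y\in Y$ with $\rho(\gamma,y)<\frac1{2M}$, and then $s\in F_i$ with $\sigma h(sy)\ge1$. Since $\rho(s\gamma,sy)=\rho(\gamma,y)$ and $h$ is $2M$-Lipschitz, we get $\sigma h(s\gamma)>0$.
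\end{proof}

\subsection{Passing to a matrix group}\label{sec:lie}

\begin{lemma}\label{lem:lie}
Let $\Gamma$ be a compact Polish group of covering dimension $d<\infty$, and let $F\subseteq\Gamma$ be finite. There is a continuous homomorphism $\pi:\Gamma\to\Un(m)$, for some $m$, which is injective on $F$ and whose image has dimension at most $d$.
\end{lemma}

\begin{proof}
By the Peter--Weyl theorem and second countability, countably many finite-dimensional unitary representations separate the points of $\Gamma$. Taking finite direct sums, we get representations $\pi_0,\pi_1,\ldots$ whose kernels decrease to $\{1\}$, with $\pi_0$ injective on $F$. Then $\Gamma$ is the inverse limit of the compact Lie groups $L_k=\pi_k[\Gamma]$. We show that $\pi=\pi_0$ works.

The surjections $L_{k+1}\to L_k$ induce surjections $\mathfrak l_{k+1}\to\mathfrak l_k$ of Lie algebras. So, starting with the identity map, we can choose linear maps $A_k:\mathfrak l_0\to\mathfrak l_k$, each lifting the previous one. The maps $\exp\circ A_k$ are compatible, and hence define a continuous $\varphi:\mathfrak l_0\to\Gamma$ with $\pi_0\circ\varphi=\exp$. As $\exp$ is injective near $0$, the map $\varphi$ embeds a small closed cube of dimension $\dim L_0$ in $\Gamma$. Therefore $\dim L_0\le d$.
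\end{proof}

\begin{definition}
A compact Polish group $\Gamma$ has the \emph{sign-change property} if, for any finitely many infinite sets $S_0,\ldots,S_{n-1}\subseteq\Gamma$, some continuous function $\Gamma\to\R$ takes both signs on every right translate of every $S_i$.
\end{definition}

This is a variant of the open pair property of \citep[Definition 2.13]{hou}.

\begin{corollary}\label{cor:sign}
A compact Polish group of covering dimension $d<\infty$ has the sign-change property.
\end{corollary}

\begin{proof}
Given $S_0,\ldots,S_{n-1}$, choose $N$ satisfying \eqref{eq:N} and sets $F_i\subseteq S_i$ of size $N$. Take $\pi$ from Lemma \ref{lem:lie} for $F=\bigcup_iF_i$, and take $h$ from Theorem \ref{thm:random} for the sets $\pi[F_i]$ in $L=\pi[\Gamma]$. Then $h\circ\pi$ takes both signs on each $F_i\gamma\subseteq S_i\gamma$.
\end{proof}

\subsection{From two parts to infinitely many}\label{sec:split}

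\begin{theorem}\label{thm:split}
Let $\Gamma$ be a compact Polish group with the sign-change property. If $\overline S\subseteq\Gamma$ is uncountable, then $\Sch(\Gamma,S,\Gamma)$ has a domatic $\aleph_0$-partition with open parts.
\end{theorem}

\begin{proof}
Fix a nonempty perfect set $P\subseteq\overline S$. We claim that every open set $U$ dominating $P$ contains two disjoint open sets dominating $P$.

For each $\gamma\in\Gamma$ there is $x\in P$ with $x\gamma\in U$, and so there are open sets $V\ni x$ and $W\ni\gamma$ with $VW\subseteq U$. By compactness, we can choose finitely many such pairs $(V_i,W_i)$ so that the $W_i$ cover $\Gamma$. The sets $S_i=P\cap V_i$ are infinite because $P$ is perfect. Let $h$ be the function that the sign-change property gives for them. Any $\gamma$ lies in some $W_i$, and then $h$ takes both signs on $S_i\gamma\subseteq P\gamma\cap U$. Hence $U\cap\{h>0\}$ and $U\cap\{h<0\}$ both dominate $P$, proving the claim.

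Starting with $U_0=\Gamma$, use the claim to find disjoint open sets $D_j,U_{j+1}\subseteq U_j$ dominating $P$, for each $j<\omega$. The $D_j$ are pairwise disjoint. Each of them is open and meets $P\gamma\subseteq\overline{S\gamma}$, so it meets $S\gamma$, for every $\gamma$.
\end{proof}

\begin{corollary}\label{cor:main}
Conditions (1)--(3) of Theorem \ref{thm:main} are equivalent in every compact Polish group with the sign-change property, and hence in every finite-dimensional compact Polish group.
\end{corollary}

\begin{proof}
Clearly (1) implies (2). Theorem \ref{thm:countable} shows that (2) implies (3), and Theorem \ref{thm:split} shows that (3) implies (1). The last assertion follows from Corollary \ref{cor:sign}.
\end{proof}

\section{Infinite-dimensional groups}\label{sec:infinite}

\subsection{Abelian groups}

In an abelian group, Lemma \ref{lem:lie} can be replaced by the following observation.

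\begin{lemma}\label{lem:torus}
Let $\Gamma$ be a compact abelian group, let $F\subseteq\Gamma$ be finite, and let $d\ge1$ satisfy $2^d\ge|F|^2$. Then some continuous homomorphism $\pi:\Gamma\to\Un(1)^d\le\Un(d)$ is injective on $F$.
\end{lemma}

\begin{proof}
Fix a finite family of characters separating the points of $F$, and let $\chi$ be the product of a uniformly random subfamily. For distinct $x,y\in F$, including or omitting a character that separates them changes $\chi(xy^{-1})$. Hence $\Prob[\chi(x)=\chi(y)]\le1/2$. So $d$ independent copies of $\chi$ fail to separate the points of $F$ with probability at most $\binom{|F|}2 2^{-d}<1$.
\end{proof}

\begin{corollary}\label{cor:abelian}
Every compact abelian Polish group has the sign-change property, so conditions (1)--(3) of Theorem \ref{thm:main} are equivalent in it.
\end{corollary}

\begin{proof}
Fix $n$ and put $d=\lceil2\log_2(nN)\rceil$. The logarithm of the left side of \eqref{eq:N} is then $O(\log^2N)$, so \eqref{eq:N} holds for large $N$. Repeat the proof of Corollary \ref{cor:sign} with Lemma \ref{lem:torus} in place of Lemma \ref{lem:lie}, and apply Corollary \ref{cor:main}.
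\end{proof}

\subsection{A group without open domatic 2-partitions}

Dranishnikov \citep{dran} used products of the double covers $\mathbb S^m\to\R\mathrm P^m$ to obtain a map with Cantor set fibers for which no two disjoint closed sets both map onto the base; see Gutev--Valov \citep{gv} for related positive results. We place this example inside a group, and include the computation.

\begin{theorem}\label{thm:example}
There are a compact Polish group $\Gamma$ and a nonempty perfect set $P\subseteq\Gamma$ such that no two disjoint open sets both dominate $P$.
\end{theorem}

\begin{proof}
For each $i<\omega$, a representation of a Clifford algebra gives $2^i+1$ pairwise anticommuting Hermitian matrices $e_j$ in some $\Un(k_i)$. Then $v\mapsto\sum_jv_je_j$ is an odd continuous map from the sphere $\mathbb S^{2^i}$ to $\Un(k_i)$. Put $\Gamma=\prod_i\Un(k_i)$ and $P=\{\pm1\}^\omega\subseteq\Gamma$. The product of these maps is a $P$-equivariant map $X=\prod_i\mathbb S^{2^i}\to\Gamma$.

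Suppose that disjoint open sets $D_0,D_1$ dominate $P$. The distance to $\Gamma\ssm D_0$ pulls back to a continuous function $g$ on $X$ which is nonconstant on every $P$-orbit. By compactness, its oscillation on each orbit is at least some fixed $\delta>0$. Choose $n\ge1$ so that altering the coordinates $i\ge n$ changes $g$ by less than $\delta/2$, and freeze those coordinates. We get a continuous function $g_n$ on $\prod_{i<n}\mathbb S^{2^i}$ which is nonconstant on every $\{\pm1\}^n$-orbit. Its Fourier coefficients
\[
x\mapsto\sum_{\sigma\in\{\pm1\}^n}\Big(\prod_{i\in I}\sigma_i\Big)g_n(\sigma x),\qquad\varnothing\ne I\subseteq\{0,\ldots,n-1\},
\]
therefore have no common zero.

These coefficients are sections of real line bundles over $\prod_{i<n}\R\mathrm P^{2^i}$. The mod $2$ cohomology of this space is $\F_2[t_0,\ldots,t_{n-1}]/(t_i^{2^i+1}:i<n)$, and the bundle indexed by $I$ has first Stiefel--Whitney class $\sum_{i\in I}t_i$. A bundle with a nowhere vanishing section has zero top Stiefel--Whitney class \citep[\S4]{ms}, so $\prod_I\sum_{i\in I}t_i=0$ in this ring. But in the lexicographic order with $t_{n-1}>\cdots>t_0$, the leading monomial of this polynomial is $\prod_It_{\max I}=\prod_{i<n}t_i^{2^i}$, which survives in the quotient. This is a contradiction.
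\end{proof}

The argument above depends on continuity, and we do not know the answer to the following.

\begin{question}
Let $\Gamma$ be any compact Polish group, and let $S\subseteq\Gamma$ have uncountable closure. Must $\Sch(\Gamma,S,\Gamma)$ have a domatic $\aleph_0$-partition with Borel parts?
\end{question}

\end{document}
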